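\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rem}{\Sigma_{\rm rem}}

\title{Exact bounds on the suppression of forward-forward dijets\\ in p+Pb and p+O collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the nuclear suppression of back-to-back forward dijets analytically from non-linear small-$x$ evolution, with Sudakov resummation included. As a function of the target thickness, the nuclear modification factor is the Laplace transform of a probability distribution. It is therefore below one, decreasing and log-convex at every energy. For High Energy Factorization, and for the quark channel of mean-field TMD factorization, this holds for a general class of Balitsky-Kovchegov equations, including running-coupling and collinearly improved ones. For scale-invariant kernels it holds in all channels. With running coupling, one term of the gluon channels is not covered, and we bound it for two common prescriptions. For spherical nuclei with fluctuating nucleon positions, the result gives $1-0.571\,(1-R_{\rm pPb})\le R_{\rm pO}\le R_{\rm pPb}^{\,0.298}$, with coefficients fixed by geometry alone.
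\end{abstract}

\section{Introduction}

Two jets produced at forward rapidity at the LHC probe the target gluons at very small $x$. When the jets are nearly back-to-back, their momentum imbalance is comparable to the saturation scale, and their azimuthal correlation is expected to be weaker for a nucleus than for a proton \cite{Marquet}.

Van Hameren, Kotko, Kutak, Marquet and Sapeta \cite{source} computed this effect in High Energy Factorization (HEF) and found a suppression of up to $60\%$ at $\Delta\phi=\pi$. They assessed the model dependence by comparing two versions of the Balitsky-Kovchegov (BK) equation, each with two nuclear saturation strengths. Fluctuations of the nucleon positions were left open.

Later calculations use the transverse momentum dependent (TMD) gluon distributions proper to each channel \cite{DMXY,ITMD,vH16} and resum Sudakov logarithms \cite{MXY}. With both improvements, a suppression of about $20\%$ is predicted for the FoCal acceptance \cite{AlMashad}. Recent studies treat di-hadrons with running-coupling BK (rcBK) evolution \cite{Caucal} and heavy-meson pairs in p+O and p+Pb collisions \cite{Wang}. Each of these predictions is numerical and refers to a chosen kernel, initial condition and Sudakov factor. Earlier analytic work on nuclear suppression, for single gluon production and gluon distributions, relies on approximate solutions in particular regimes \cite{KKT,IIT,KLPS}.

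In this paper we prove the suppression for whole classes of kernels, initial conditions and Sudakov factors, without approximating the evolution. We also determine the form of its dependence on the nuclear thickness. This allows us to average over nucleon positions exactly and to predict p+O from p+Pb with no fitted dynamical input. To our knowledge these results are new.

Two of our tools are known. One is the representation of the BK solution as an average over dipole cascades \cite{Mueller,Kovchegov,MM}, which is analogous to McKean's formula \cite{McKean}. The other is the description of shadowing as an average of exponentials over projectile states \cite{GW,FGS}. They concern the dipole amplitude itself. Dijet cross sections involve its derivatives, their products and a Sudakov factor, so their sign properties need further arguments, which we supply.

Section 2 reduces the cross sections to one-dimensional integrals, and section 3 establishes the properties of the evolution that we need. Section 4 contains the main result and its consequences for lead and oxygen. Section 5 summarizes and lists the limitations.

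\section{High Energy Factorization vs TMD factorization}

\subsection{The cross sections}

Let $P$ be the typical jet transverse momentum, $\bf k$ the imbalance, and $z$ the longitudinal momentum fraction of one jet. We work at leading power in $k/P$. Let $S(Y,r)=1-N(Y,r)$ be the dipole $S$-matrix of a homogeneous target at $Y=\ln(x_0/x_2)\geq0$. A prime denotes the derivative with respect to $L=\ln r$.

Per unit target area, both frameworks give
\begin{equation}
\frac{d\sigma}{dy_1dy_2\,d^2P\,d^2k}=\sum_{\rm channels}H\int\frac{d^2r}{(2\pi)^2}\,e^{-i{\bf k\cdot r}}\,e^{-V_{\rm Sud}(r)}\,\frac{f(r)}{r^2}\,.
\label{xs}
\end{equation}
The factor $H\ge0$ contains the on-shell matrix element and the projectile parton density at the hard scale. Neither $H$ nor $V_{\rm Sud}$ depends on the target. In HEF every channel involves the dipole gluon distribution, so that
\begin{equation}
f_{\rm HEF}=r^2\nabla^2N=-S''.
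\end{equation}

For TMD factorization we use the large-$N_c$ mean-field distributions of \cite{vH16}, which also underlie \cite{AlMashad}. In coordinate space, and in the same normalization, Eqs.~(3.1), (3.4) and (3.12)--(3.16) of \cite{vH16} read
\begin{equation*}
f^{(1)}_{qg}=-S'',\quad f^{(2)}_{qg}=2S(1-S^2),\quad f^{(1)}_{gg}=-SS'',\quad f^{(2)}_{gg}=S'^2,\quad f^{(6)}_{gg}=2S^2(1-S^2).
\end{equation*}
The on-shell hard factors \cite{DMXY,vH16} combine them into $z^2f^{(1)}_{qg}+f^{(2)}_{qg}$ for $qg\to qg$ and $cf^{(1)}_{gg}+(1-c)f^{(2)}_{gg}$ for $gg\to q\bar q$, where
\begin{equation}
c=z^2+(1-z)^2\ge\tfrac12\,.
\end{equation}
The channel $gg\to gg$ has in addition the term $f^{(6)}_{gg}$. Hence
\begin{align}
f_{qg\to qg}&=-z^2S''+2S(1-S^2)\,,\nonumber\\
f_{gg\to q\bar q}&=-\tfrac c2\,(S^2)''+S'^2\,,\label{channels}\\
f_{gg\to gg}&=-\tfrac c2\,(S^2)''+S'^2+2S^2(1-S^2)\,.\nonumber
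\end{align}

\subsection{The back-to-back peak}

At leading power $\pi-\Delta\phi=|k_y|/P$, where $k_y$ is the component of $\bf k$ normal to the dijet axis. We integrate (\ref{xs}) over $k_x$ and average over $k_y$ with a Gaussian of width $\Delta\ll P$ centered at zero. The case $\Delta=0$ is the point $\Delta\phi=\pi$.

The $k_x$ integral sets $r_x=0$. Up to a constant, the height of the peak is then
\begin{equation}
\Sigma=\sum_{\rm channels}\int d\Omega\,H\int_{-\infty}^{\infty}dL\,W f\,,\qquad W=e^{-L-V},\qquad V=V_{\rm Sud}+\tfrac12\Delta^2r^2 .
\label{Sigma}
\end{equation}
Here $\int d\Omega$ runs over any compact region of $y_1$, $y_2$ and $P$, and the sum may be restricted to any set of channels. We split the TMD result as
\begin{equation}
\Sigma_{\rm TMD}=\widehat\Sigma+\rem\,,
\end{equation}
where $\rem$ collects the terms $S'^2$ in (\ref{channels}). The quark channel lies entirely in $\widehat\Sigma$.

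We assume that $W$, $W'$ and $W''$ are continuous and bounded by a constant times $1/r$. We show below that $N=O(r^\beta)$ at small $r$, with $\beta>1$. Second derivatives can therefore be moved onto $W$ without boundary terms:
\begin{equation}
-\int dL\,W\,(S^m)''=\int dL\,W''\,(1-S^m)\,.
\label{parts}
\end{equation}

The Sudakov factor will enter only through one of two conditions:
\begin{equation}
\text{(M)}\quad W'\le0\,,\qquad\qquad\text{(C)}\quad W''\ge0\,.
\end{equation}
Since $W\to0$ at large $r$, (C) implies (M). Both hold for $V_{\rm Sud}=0$. Appendix A verifies (C) for the jet Sudakov factor of \cite{SYY} and (M) for that of \cite{AlMashad}, each with a standard smooth matching at small $r$.

\section{Non-linear evolution of the gluon distributions}

\subsection{The evolution equations}

With ${\bf r}={\bf r}_1+{\bf r}_2$, we consider all equations of the form
\begin{equation}
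\partial_YS(Y,r)=\int d^2r_1\,K\,\big[S(Y_1,r_1)S(Y_2,r_2)-S(Y,r)\big]\,,
\label{BK}
\end{equation}
where
\begin{equation}
0\le K\le\frac{\bar a}{2\pi}\frac{r^2}{r_1^2r_2^2}\,,\qquad 0\le Y_1,Y_2\le Y\,,
\label{class}
\end{equation}
for some constant $\bar a$. The kernel $K$ and the rapidities $Y_{1,2}$ are functions of $Y,r,r_1,r_2$ and are the same for all targets. We call the equation \emph{scale invariant} if $K\,d^2r_1$ and $Y_{1,2}$ depend on the sizes only through their ratios.

The class contains the leading-order equation. It also contains the collinearly improved equation of \cite{Ducloue}, with the step function that keeps the shifted rapidities above the initial one. Both are scale invariant at fixed coupling.

The rcBK equation used in \cite{source} belongs to the class too. With $\lambda=\alpha_s(r_1)/\alpha_s(r_2)$, Balitsky's kernel \cite{Balitsky} is $N_c\alpha_s(r)/2\pi^2$ times
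\begin{equation}
\left|\lambda^{1/2}\frac{{\bf r}_1}{r_1^2}+\lambda^{-1/2}\frac{{\bf r}_2}{r_2^2}\right|^2=\frac{r^2+(\lambda-1)(r_2^2-r_1^2/\lambda)}{r_1^2r_2^2}\,.
\end{equation}
It obeys (\ref{class}) if $\alpha_s(r)$ is bounded and non-decreasing and $\alpha_s(r)/r^2$ is non-increasing. The usual frozen one-loop couplings have these properties.

By a solution of (\ref{BK}) we mean a function $0\le S\le1$ for which the square bracket is at most $C\min(r_1,r_2)^\delta$ in modulus, for some $0<\delta\le1$, uniformly on bounded intervals of $Y$. This makes the integral converge. For $Y_{1,2}=Y$ it follows from H\"older continuity in $r$ and $S(Y,0)=1$.

A target that is $n$ nucleons thick is described by the solution $S_n$ with
\begin{equation}
S_n(0,r)=e^{-n\Gamma_0(r)}\,,\qquad \Gamma_0\ge0\,,\qquad\Gamma_0=O(r^\beta)\ \text{ as }r\to0\,,
\label{ic}
\end{equation}
for some $1<\beta<2$. We let $n$ be any positive number, and the proton is $n=1$. Part of our result needs the further condition
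\begin{equation}
0<\Gamma_0'\le\kappa\,\Gamma_0\,,\qquad 0\le\Gamma_0''\le\kappa^2\,\Gamma_0
\label{convex}
\end{equation}
for some constant $\kappa$.

The initial condition of \cite{source,AAMQS} is $\Gamma_0=\frac14(r^2Q_{s0}^2)^\gamma\,l$, with $l=\ln(e+1/\Lambda r)$ and $\gamma=1.119$. It satisfies both requirements for any $\gamma>\frac12$. Indeed $-l'=1-e^{1-l}\le l/3$ and $0\le l''\le-l'$, so
\begin{equation}
2\gamma-\tfrac13\le(\ln\Gamma_0)'\le2\gamma\,,\qquad 4\gamma^2-\tfrac43\gamma\le\Gamma_0''/\Gamma_0\le4\gamma^2 .
\label{slopes}
\end{equation}
The substitution $Q_{s0}^2\to d\,Q_{s0}^2$ of \cite{source} corresponds to $n=d^\gamma$.

\subsection{The dipole cascade}

Let $K_\epsilon$ be $K$ with some of the splittings that have $\min(r_1,r_2)<\epsilon r$ removed, in such a way that the total rate $\int d^2r_1K_\epsilon$ is bounded. A dipole runs down in rapidity and splits with rate $K_\epsilon\,d^2r_1$. Its daughters start from $Y_1$ and $Y_2$ and evolve independently. As the rate is bounded, finitely many dipoles reach rapidity zero. We call their sizes $r_i$ and set
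\begin{equation}
X=\sum_i\Gamma_0(r_i)\,,\qquad S^\epsilon_n(Y,r)=\E\,e^{-nX}.
\label{cascade}
\end{equation}
Conditioning on the first splitting shows that $S^\epsilon_n$ solves (\ref{BK}) and (\ref{ic}) with kernel $K_\epsilon$. The distribution of $X$ does not depend on $n$.

\begin{lemma}
On bounded intervals of $Y$, $1-S_n^\epsilon\le nCr^\beta$ uniformly in $\epsilon$, and $S^\epsilon_n\to S_n$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
For $0<\mu<2$, and with $\rho_i=r_i/r$, the constant
\begin{equation*}
\chi=\frac{\bar a}{2\pi}\int\frac{d^2\rho_1}{\rho_1^2\rho_2^2}\,\max(\rho_1^\mu+\rho_2^\mu-1,\,0)
\end{equation*}
is finite. Suppose that a bounded function $F$ obeys $F(0,r)\le C_0r^\mu$ and
\begin{equation*}
\partial_YF\le\int d^2r_1K_\epsilon\,[F(Y_1,r_1)+F(Y_2,r_2)-F(Y,r)]+C_1r^\mu .
\end{equation*}
The function $\bar F=(C_0+C_1Y)e^{\chi Y}r^\mu$ increases with $Y$, and so obeys the opposite inequality. Let $M(Y)$ be the supremum of $\max(F-\bar F,0)$ over all sizes and all rapidities up to $Y$. Then $M(Y)\le{\rm const}\int_0^YM$, so $M=0$ and $F\le\bar F$.

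For the first claim take $F=1-S^\epsilon_n$, $\mu=\beta$ and $C_1=0$, and use $1-ab\le(1-a)+(1-b)$ on $[0,1]$. For the second take $F=|S_n-S_n^\epsilon|$, $\mu=\delta$ and $C_0=0$. The removed splittings give $C_1=O(\epsilon^\delta)$.
\end{proof}

\subsection{Dependence on the dipole size}

To treat derivatives we construct the cascades for all initial sizes together, so that $X$ becomes a random function of $L$.

\begin{lemma}
Let the equation be scale invariant and let (\ref{convex}) hold. Then $X(L)$ can be chosen to obey (\ref{convex}) in every event. Moreover $|S_n'|\le\kappa(1-S_n)$, and $(S^\epsilon_n)'\to S_n'$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Remove all splittings with $\min(r_1,r_2)<\epsilon r$. The final sizes are $r\rho_i$, and the distribution of the $\rho_i$ is independent of $r$. Each term of $X(L)=\sum_i\Gamma_0(e^L\rho_i)$ obeys (\ref{convex}), hence so does the sum.

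Both $xe^{-x}$ and $\frac12x^2e^{-x}$ are at most $1-e^{-x}$ for $x\geq0$. Differentiating (\ref{cascade}) therefore gives $|(S_n^\epsilon)'|\le\kappa(1-S^\epsilon_n)$ and $|(S_n^\epsilon)''|\le3\kappa^2$. Pointwise convergence with uniformly bounded second derivatives implies convergence of the first derivatives.
\end{proof}

With running coupling the splitting rate depends on $r$, and a simple rescaling fails. Consider $Y_{1,2}=Y$ and
\begin{equation}
K=\frac{\bar\alpha(r_0)}{2\pi}\frac{r^2}{r_1^2r_2^2}\,,\qquad r_0=r\quad\text{or}\quad r_0=\min(r,r_1,r_2)\,,
\label{rc}
\end{equation}
with $\bar\alpha=N_c\alpha_s/\pi$. These are the parent-dipole and smallest-dipole \cite{IMMST} prescriptions. We require $\bar\alpha$ to be continuous, piecewise smooth and bounded by $\bar a$, with
\begin{equation}
0\le-\bar a\,(1/\bar\alpha)'\le\eta\equiv\tfrac65\,.
\label{eta}
\end{equation}
For the one-loop coupling with three flavors, frozen at $\alpha_s=0.7$, the middle expression is at most $6.3/2\pi<1.01$.

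\begin{lemma}
For the kernels (\ref{rc}) and a non-decreasing $\Gamma_0$, $X(L)$ can be chosen non-decreasing in every event.
\end{lemma}

\begin{proof}
Regard the transverse vectors as complex numbers and write ${\bf r}_1/{\bf r}_2=e^\zeta$, with $\zeta=\tau+i\theta$. Then $r^2d^2r_1/r_1^2r_2^2=d\tau\,d\theta$. At fixed $r$ and $\theta$,
\begin{equation*}
\partial_\tau\ln r_1=w\,,\qquad\partial_\tau\ln r_2=w-1\,,\qquad w={\rm Re}\,\frac1{1+e^\zeta}\,.
\end{equation*}
By symmetry it is enough to take $\tau>0$. There $w\le1/(1+e^\tau)$, and $w>0$ exactly when $\cos\theta>-e^{-\tau}$.

We label a splitting by $\theta$ and by $\xi=\int_0^\tau\bar\alpha(r_0)\,d\tilde\tau$. By (\ref{eta}), $1/\bar\alpha$ grows at most linearly in $\tau$, so $\xi$ takes all real values. The splitting rate becomes $d\xi\,d\theta/2\pi$, independently of $r$. We keep $|\xi|<\Xi$. This is an allowed cutoff, because the removed splittings have $|\tau|\ge\Xi/\bar a$. Cascades of all initial sizes can now be built from the same splitting rapidities and labels.

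It remains to show that both daughters grow with $r$ at fixed $(\xi,\theta)$. We have
\begin{equation*}
\frac{d\ln r_1}{dL}=1-wv\,,\qquad\frac{d\ln r_2}{dL}=1+(1-w)v\,,\qquad v\equiv-\frac{d\tau}{dL}=\frac1{\bar\alpha|_\tau}\int_0^\tau\bar\alpha'\,d\tilde\tau\ge0\,.
\end{equation*}
The second derivative in this list is positive, and so is the first if $w\le0$.

If $w>0$ at $\tau$, then $w>0$ on all of $[0,\tau]$, so $|\partial_{\tilde\tau}\ln r_0|\le1$ there. Condition (\ref{eta}) then gives $\bar\alpha'\le\eta\bar\alpha$ and $\bar\alpha|_{\tilde\tau}/\bar\alpha|_\tau\le1+\eta(\tau-\tilde\tau)$. Hence
\begin{equation*}
v\le\eta\tau+\tfrac12\eta^2\tau^2\le2+\tau+\tfrac12\tau^2+\tfrac16\tau^3\le1+e^\tau\le1/w\,.
\end{equation*}
The second step is the inequality $0.2\tau+0.22\tau^2\le2+\tau^3/6$. Its left side is below $2$ for $\tau\le2$ and below $\tau^3/6$ for $\tau\ge2$.

Every final size is thus a composition of non-decreasing functions of $r$.
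\end{proof}

\section{Forward-forward dijet production at the LHC}

\subsection{The nuclear modification factor}

Let $\Sigma(n)$ be (\ref{Sigma}) evaluated with $S_n$, and assume $\Sigma(1)>0$. The modification factor of a homogeneous target is
\begin{equation}
R(n)=\frac{\Sigma(n)}{n\,\Sigma(1)}\,.
\end{equation}

\begin{theorem}
In each of the cases below there is a probability measure $\nu$ on $(0,\infty)$, independent of $n$, such that
\begin{equation}
R(n)=\int\nu(dt)\,e^{-(n-1)t}\,.
\label{main}
\end{equation}
In particular, $R$ is strictly decreasing and log-convex, and $R(n)<1$ for all $n>1$.
\begin{itemize}
\item[(a)] The equation is any member of the class (\ref{class}), condition (C) holds, and $\Sigma$ is $\Sigma_{\rm HEF}$ or $\widehat\Sigma$.
\item[(b)] The equation is scale invariant, (\ref{convex}) and (M) hold, and $\Sigma$ is $\Sigma_{\rm HEF}$ or the complete $\Sigma_{\rm TMD}$.
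\item[(c)] The kernel is (\ref{rc}), $\Gamma_0$ is non-decreasing, (M) holds, and $\Sigma$ is $\Sigma_{\rm HEF}$ or $\widehat\Sigma$.
\end{itemize}
In case (c), if $S_1$ is absolutely continuous in $r$, the remaining term obeys
\begin{equation}
0\le\rem(n)\le n^2\,\rem(1)\qquad(n\ge1)\,.
\label{rem}
\end{equation}
\end{theorem}

\begin{proof}
A function of $n>0$ is completely monotone (CM) if its $j$th derivative has sign $(-1)^j$ for all $j\ge0$. By Bernstein's theorem, the CM functions are exactly the Laplace transforms of positive measures on $[0,\infty)$. They are closed under positive mixtures and finite pointwise limits \cite{SSV}. We first show that $\Sigma(n)/n$ is CM. Since $H\ge0$, it suffices to do so for each channel and phase-space point.

Let $X_{(k)}$ be the sum of the first $k$ of a sequence of independent copies of $X$. At finite cutoff, for integers $k\geq0$ and $m\geq1$,
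\begin{equation}
\frac{S_n^k\,(1-S_n^m)}{n}=\E\int_{X_{(k)}}^{X_{(k+m)}}dt\,e^{-nt}\,.
\label{block}
\end{equation}
This is CM, and by Lemma 1 it remains so when the cutoff is removed. The terms $2S(1-S^2)$ and $2S^2(1-S^2)$ in (\ref{channels}) are thus settled in all three cases.

\emph{Case (a).} By (\ref{parts}), the other terms are integrals of (\ref{block}), with $k=0$, against $W''\ge0$.

\emph{Case (b).} We work at finite cutoff and use Lemma 2. The dipole term is
\begin{equation*}
-\frac1n\int dL\,WS_n''=\E\int dL\,(-W')\,X'e^{-nX},
\end{equation*}
which is CM.

The term $S'^2$ alone grows like $n^2$ for a thin target, so it must be combined with $(S^2)''$. Take two independent copies $X$ and $\tilde X$, and define
\begin{equation*}
s=X+\tilde X\,,\qquad h=\frac{X'\tilde X'}{X'+\tilde X'}\,.
\end{equation*}
Then $S_n^2=\E\,e^{-ns}$ and $S_n'^2=n^2\,\E[h\,s'e^{-ns}]$. Writing $nh\,s'e^{-ns}=h'e^{-ns}-(he^{-ns})'$ and integrating by parts, we obtain
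\begin{equation}
\frac1n\int dL\,W\Big[-\frac c2(S_n^2)''+S_n'^2\Big]=\E\int dL\,e^{-ns}\Big[(-W')\Big(\frac c2\,s'-h\Big)+Wh'\Big].
\label{key}
\end{equation}
The boundary terms vanish because $h\le s'\le\kappa s$. Indeed $s=O(r^\beta)$ at small $r$, while at large $r$ the product $se^{-ns}$ is bounded and $W\to0$.

The bracket on the right of (\ref{key}) does not depend on $n$. It is non-negative, because
\begin{equation*}
h\le\frac{s'}4\le\frac c2\,s'\,,\qquad h'=\frac{X''\tilde X'^2+\tilde X''X'^2}{s'^2}\ge0\,.
\end{equation*}
So (\ref{key}) is CM. To remove the cutoff, use (\ref{parts}) on the left. By Lemmas 1 and 2 the integrand then converges pointwise and is dominated by a constant times $\min(r^\beta,1)/r$.

\emph{Case (c).} For $L<\tilde L$, Lemma 3 gives
\begin{equation}
\frac{S_n^m(L)-S_n^m(\tilde L)}n=\E\int_{X_{(m)}(L)}^{X_{(m)}(\tilde L)}dt\,e^{-nt}\,,
\label{incr}
\end{equation}
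with ordered limits of integration. The left side is therefore CM, also without cutoff. Now (\ref{parts}) equals the Stieltjes integral $\int(-W')\,d(1-S_n^m)$, which is a limit of positive combinations of such increments. This proves the CM property.

Since (\ref{incr}) is non-negative and non-increasing in $n$, the case $m=1$ also gives $0\le-S_n'\le-nS_1'$ for $n\ge1$. This proves (\ref{rem}).

\emph{Normalization.} In every case we have found $\Sigma(n)/n=\int e^{-nt}\,\varpi(dt)$ with $\varpi\ge0$. We set $\nu(dt)=e^{-t}\varpi(dt)/\Sigma(1)$. After using (\ref{parts}), each integrand in $\Sigma(n)/n$ is bounded by a constant times $(1-S_n)/nr$. By Lemma 1 this is dominated uniformly in $n\geq1$, and it tends to zero as $n\to\infty$. Hence $R(n)\to0$, and $\nu$ has no mass at $t=0$.
\end{proof}

The suppression is not automatic, and some restriction on $\Gamma_0$ is needed in the gluon channels. At $Y=0$, let $\Gamma_0$ rise linearly from $g$ to $g+g_1$ over a short interval of $L$. As the interval shrinks, $\rem$ dominates and
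\begin{equation*}
R(2)\to e^{-2g}(1+e^{-2g_1})\,,
\end{equation*}
which exceeds one for small $g$ and $g_1$.

For the HEF formula without Sudakov factor, the size of the effect can be bounded in closed form. Take $V=0$ and a scale-invariant equation, and let $0<\kappa_-\le(\ln\Gamma_0)'\le\kappa_+$. For $n\ge1$, in every event,
\begin{equation*}
X(L+\ln n/\kappa_+)\le nX(L)\le X(L+\ln n/\kappa_-)\,.
\end{equation*}
Inserting this into $\Sigma\propto\int dL\,e^{-L}(1-S_n)$ and shifting $L$ gives, at every rapidity,
\begin{equation}
n^{1/\kappa_+-1}\le R(n)\le n^{1/\kappa_--1}\,.
\end{equation}
With (\ref{slopes}) and $\gamma=1.119$, this is $0.65\le R\le0.70$ for $d=2$ and $0.42\le R\le0.48$ for $d=4$. These values are comparable to the running-coupling results of \cite{source}.

\subsection{Fluctuating nucleon positions}

We use the geometry of the rcBK Monte Carlo model \cite{ADFN}, in its additive version and without hard-core repulsion. Each of the $A$ independent nucleons covers an area $\sigma_0$. A point $\bf b$ covered by $n$ nucleons evolves as a homogeneous target of thickness $n$.

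The number $n$ is binomial, with probability $p=\sigma_0T_A({\bf b})$ per nucleon, where $\int d^2b\,T_A=1$. The p+p cross section is $\sigma_0\Sigma(1)$. Put $u=1-e^{-t}$ in (\ref{main}) and use $\langle n(1-u)^{n-1}\rangle=Ap\,(1-up)^{A-1}$. This gives
\begin{equation}
R_{\rm pA}=\int\nu(du)\,G_A(u)\,,\qquad G_A(u)=\int d^2b\,T_A\,\big[1-u\,\sigma_0T_A\big]^{A-1},
\label{RpA}
\end{equation}
with $0<u<1$. All the dynamics is contained in $\nu$, which is the same for every nucleus, and $G_A$ is purely geometrical.

It follows that $G_A(1)\le R_{\rm pA}<1$ for every $A\ge2$. Furthermore, $R_{\rm pA}$ is the average of the convex function $R(n)$ over the thickness seen by a nucleon. Jensen's inequality gives
\begin{equation}
R_{\rm pA}\ge R(\bar n)\,,\qquad\bar n=1+(A-1)\,\sigma_0\int d^2b\,T_A^2\,.
\end{equation}
At fixed $\bar n$, fluctuations can therefore only weaken the suppression. This fixes the sign of the effect left open in \cite{source}.

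In case (c), let $\varphi=\rem(1)/\Sigma_{\rm TMD}(1)$ be the share of the remaining term in p+p collisions, and let $\widehat R_{\rm pA}$ be the ratio (\ref{RpA}) for $\widehat\Sigma$. By (\ref{rem}), the complete TMD ratio obeys
\begin{equation}
0\le R_{\rm pA}-(1-\varphi)\,\widehat R_{\rm pA}\le\varphi\,\bar n\,.
\end{equation}

\subsection{Oxygen vs lead}

Since $\nu$ is common to all nuclei, it can be eliminated between two of them, at equal energy and cuts. For a uniform sphere of radius $\varrho_A$,
\begin{equation}
G_A(u)=3\int_0^1dy\,y^2(1-up_Ay)^{A-1},\qquad p_A=\frac{3\sigma_0}{2\pi\varrho_A^2}\,.
\end{equation}
We take $\varrho_{\rm O}=3.5$~fm and $\varrho_{\rm Pb}=7.1$~fm, which reproduce the rms radii, and $\sigma_0=16$~mb, close to the proton area fitted in \cite{AAMQS}. Then $p_{\rm O}=0.06236$ and $p_{\rm Pb}=0.015155$.

For the upper bound, note that $p_{\rm O}\ge p_{\rm Pb}$. Bernoulli's inequality gives, for $0\le x\le1$,
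\begin{equation*}
(1-p_{\rm O}x)^{15}\le\big[(1-p_{\rm Pb}x)^{207}\big]^{\omega},\qquad\omega=\frac{15\,\varrho_{\rm Pb}^2}{207\,\varrho_{\rm O}^2}=0.2982\,.
\end{equation*}
Set $x=uy$ and average over $u$ and $y$. As $\omega<1$, Jensen's inequality yields $R_{\rm pO}\le R_{\rm pPb}^{\,\omega}$. The exponent does not depend on $\sigma_0$.

For the lower bound we use an elementary fact: if the ratio of two positive functions increases, so does the ratio of their integrals from zero. The ratio $(1-p_{\rm O}x)^{14}/(1-p_{\rm Pb}x)^{206}$ increases on $[0,1]$, because $14p_{\rm O}/(1-p_{\rm O})<206\,p_{\rm Pb}$. Now
\begin{equation*}
1-G_A(u)=\frac3{u^3}\int_0^udx\,x^2\big[1-(1-p_Ax)^{A-1}\big]\,.
\end{equation*}
Applying the fact twice shows that $(1-G_{\rm O})/(1-G_{\rm Pb})$ increases with $u$. It is thus at most its value at $u=1$, where
\begin{equation*}
G_A(1)=\frac{6\left[1-(1-p_A)^A\big(1+Ap_A+\frac12A(A+1)p_A^2\big)\right]}{A(A+1)(A+2)\,p_A^3}\,.
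\end{equation*}
This gives $G_{\rm O}(1)=0.4961$ and $G_{\rm Pb}(1)=0.1168$, so the ratio is below $0.571$.

Integrating over $\nu$, we conclude that whenever (\ref{main}) holds,
\begin{equation}
1-0.571\,(1-R_{\rm pPb})\;\le\;R_{\rm pO}\;\le\;R_{\rm pPb}^{\,0.298}\,.
\label{band}
\end{equation}
Rounded outwards, the allowed intervals are
\begin{center}
\begin{tabular}{c|cccc}
$R_{\rm pPb}$&0.9&0.8&0.7&0.6\\\hline
$R_{\rm pO}$&0.94--0.97&0.88--0.94&0.82--0.90&0.77--0.86
\end{tabular}
\end{center}
Within the hypotheses of the theorem, no change of kernel, initial condition, Sudakov factor or projectile parton density can move the prediction out of this band. Other nuclear profiles can be inserted directly into (\ref{RpA}).

\section{Summary}

We have shown that the suppression of the back-to-back peak of forward dijets follows from the structure of non-linear evolution, and that it survives Sudakov resummation at every energy. Its dependence on the thickness is given by (\ref{main}). This covers the HEF cross section of \cite{source} at leading power, with its rcBK kernel and initial condition, and the TMD quark channel for all equations in the class (\ref{class}). For scale-invariant equations it covers the complete TMD cross section. Appendix B extends the HEF result to JIMWLK evolution at finite $N_c$.

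We have not proved suppression of the complete gluon channels with running coupling. Their term $S'^2$ is bounded by (\ref{rem}) for the parent-dipole and smallest-dipole prescriptions, and we have no such bound for Balitsky's kernel. We also do not treat corrections in powers of $k/P$, the momentum-space KS equation of \cite{source}, or forms of the Weizs\"acker-Williams distribution other than that of \cite{vH16}.

The band (\ref{band}) can be tested by comparing p+O and p+Pb collisions. A violation would rule out all the descriptions covered by the theorem at once, given the nuclear geometry. Agreement would not by itself single out saturation, since shadowing models based on cross-section fluctuations \cite{FGS} have a similar structure.

\appendix
\section{The Sudakov factor}

We use the $b_*$ prescription, $r_*^2=r^2/(1+r^2/r_{\max}^2)$ with $r_{\max}=0.5~{\rm GeV}^{-1}$. We also use the smooth logarithm of \cite{Bozzi}, $\ell=\ln(1+Q^2r_*^2/b_0^2)$, where $Q$ is the hard scale and $b_0=2e^{-\gamma_E}$. The perturbative exponent is
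\begin{equation}
V_{\rm p}=\int_0^\ell dt\,\hat\alpha(t)\,(a_1t+a_0)\,,\qquad\hat\alpha(t)=\frac{\alpha_s(Qe^{-t/2})}{2\pi}\,.
\end{equation}
For $Q\ge20$~GeV one has $\hat\alpha\le1/24$ for $t\le2$, and $d\ln\hat\alpha/dt\le\frac12$ over the whole range. Since $(\ln r_*)'$ lies in $(0,1]$ and decreases,
\begin{equation*}
0\le\ell'\le2(1-e^{-\ell})\,,\qquad\ell''\le2e^{-\ell}\ell'\,.
\end{equation*}

\emph{Condition (C).} Consider the color-diagonal jet Sudakov factor, Eq.~(4) of \cite{SYY}, at one loop. It has $0<a_1\le6$. For five flavors and jet radius $R_j\leq0.4$, using $Q^2\ge4P^2$,
\begin{equation*}
a_0\ge2C_F\ln(4/R_j^2)-\tfrac{23}3>0
\end{equation*}
in all channels. Then $V_{\rm p}'=\hat\alpha(a_1\ell+a_0)\ell'\ge0$, and
\begin{equation*}
V_{\rm p}''\le\hat\alpha a_1\ell'^2+(1+e^{-\ell})\,V_{\rm p}'\,.
\end{equation*}
The first term on the right is at most $1$ for $\ell\le2$, and at most $(1-e^{-\ell})V_{\rm p}'$ for $\ell\ge2$. Hence $V_{\rm p}''\le1+2V_{\rm p}'$.

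The Gaussian window and the usual non-perturbative terms are positive multiples of $r^2$ and $\ln(r/r_*)$. Each obeys $0\le V''\le2V'$. The full exponent therefore obeys $V''\le1+2V'$, and
\begin{equation*}
W''=W\big[(1+V')^2-V''\big]\ge0\,.
\end{equation*}

\emph{Condition (M).} The coefficients of \cite{AlMashad}, for five flavors, have $a_0<0$ with $|a_0|\le\min(12,2a_1)$. So $V_{\rm p}'$ is negative only for $\ell<2$, where $V_{\rm p}'\ge-2\hat\alpha|a_0|\ge-1$. Hence $W'=-W(1+V')\le0$.

\section{Finite $N_c$}

We show that, under JIMWLK evolution on a finite transverse lattice, the dipole $S$-matrix is again the Laplace transform in $n$ of a probability measure. The argument uses a Lindblad structure. Such a structure was found for the target density matrix in \cite{Lindblad}, and here we apply it to the projectile.

Observables are functions on the compact group ${\cal G}=\prod_xSU(N_c)$ of Wilson lines. They evolve with the generator
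\begin{equation}
{\cal H}=\tfrac12\sum_{z,i,a}\big(D^a_{L,zi}-\tilde U_z^{ab}D^b_{R,zi}\big)^2,\qquad D^a_{L(R),zi}=\sum_{x\ne z}{\cal K}^i_{xz}\,\nabla^a_{L(R),x}\,.
\end{equation}
Here $\nabla_{L}$ and $\nabla_R$ generate left and right color rotations, $\tilde U$ is the adjoint Wilson line, and ${\cal K}$ is any real kernel.

Expand a function over irreducible representations as $f(U)=\sum_\pi{\rm tr}[\rho_\pi\pi(U)]$, and set $\|f\|=\sum_\pi{\rm tr}|\rho_\pi|$. Call $f$ positive if all $\rho_\pi\ge0$, in which case $\|f\|=f(1)$. Any function $\langle\psi|\pi(U)|\psi\rangle$ with $\pi$ unitary is positive. The dipole operator is of this form, with $\psi$ the color singlet.

Let $iJ^a_{zi}$ represent $D^a_{zi}$ in $\pi$, so that $J^a_{zi}$ is Hermitian. Acting on $\langle\psi|\pi|\psi\rangle$, the two squares in ${\cal H}$ generate $\psi\to\exp[-\frac Y2\sum(J^a_{zi})^2]\psi$. The cross term gives
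\begin{equation*}
\sum_{z,i}\langle\psi_{zi}|\pi\otimes\tilde U_z|\psi_{zi}\rangle\,,\qquad\psi_{zi}=\sum_aJ^a_{zi}\psi\otimes e_a\,.
\end{equation*}
Both operations preserve positivity.

Let $\Delta_{\cal G}$ be the Laplacian on ${\cal G}$ and ${\cal H}_\epsilon={\cal H}e^{\epsilon\Delta_{\cal G}}$. The extra factor is a positive number on each $\pi$, and it makes both parts of ${\cal H}_\epsilon$ bounded in $\|\cdot\|$. The Dyson series in the cross term then shows that $e^{Y{\cal H}_\epsilon}$ preserves positivity. It also preserves $f(1)$, since the vector fields in ${\cal H}$ vanish at $U=1$. Splitting a general $f$ into four positive parts shows that its operator norm is at most $2$.

For smooth $f$, the function $f_Y=e^{Y{\cal H}}f$ is smooth, because ${\cal H}$ generates a smooth stochastic flow on a compact manifold. The norm $\|\cdot\|$ is controlled by finitely many derivatives. Therefore
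\begin{equation*}
\|e^{Y{\cal H}_\epsilon}f-f_Y\|\le2\int_0^Ydy\,\|{\cal H}(e^{\epsilon\Delta_{\cal G}}-1)f_y\|\to0\,,
\end{equation*}
and the evolved dipole operator is positive, with $\sum_\pi{\rm tr}\rho_\pi=1$.

A McLerran-Venugopalan target of thickness $n$ has $\langle\pi(U)\rangle=e^{-nC_\pi}$. The matrix $C_\pi\ge0$ is half the covariance of the color field of one nucleon, contracted with two generators. Hence
\begin{equation}
S_n=\sum_\pi{\rm tr}\big[\rho_\pi\,e^{-nC_\pi}\big]\,,
\end{equation}
which has the form (\ref{cascade}). So $(1-S_n)/n$ is CM. Case (a) of the theorem then holds for $\Sigma_{\rm HEF}$ in any homogeneous, isotropic continuum limit with $1-S_1=O(r^\beta)$, $\beta>1$. We do not address the existence of that limit.

\end{document}
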